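\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Eigenvalue bounds for random complex potentials]{A short proof of the eigenvalue bounds for Schr\"odinger operators with random complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
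\subjclass[2020]{35P15, 81Q12, 35R60, 60B20.}

\begin{abstract}
We give a short proof of the theorems of Cuenin and Merz (Anal.\ PDE, 2025) that control the eigenvalues of $-\Delta+V_\omega$, with high probability, by an $L^q$ norm of a randomized complex potential, for $q\leq d+1$. Entropy bounds, chaining and discretization are replaced by one trace moment computation. The sparse decomposition is replaced by a resolvent estimate which, for $d\geq2$, sees only the measure of the support of the potential. The resulting bounds are slightly stronger than the original ones.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $V$ be a complex potential on $\R^d$. By a theorem of Frank \cite{Frank}, an eigenvalue $z$ of $-\Delta+V$ obeys
\begin{align*}
|z|^{q-d/2}\lesssim\|V\|_q^q
\end{align*}
as long as $q\leq(d+1)/2$. The examples of Frank--Simon \cite{FS} and B\"ogli--Cuenin \cite{BC} rule out larger exponents. Cuenin and Merz \cite{CM} discovered that one can reach $q=d+1$, with high probability and up to logarithms, by randomizing the potential. Our purpose is to prove their three theorems by a much shorter route.

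The randomization of $V$ at scale $h>0$ is
\begin{align*}
V_\omega=\sum_{j\in h\Z^d}\omega_j\one_{Q_j}V,\qquad Q_j=j+[0,h)^d.
\end{align*}
The $\omega_j$ are independent, and each is either a centered Gaussian of variance at most one or a symmetric random variable with values in $[-1,1]$, such as a random sign. To control local singularities we fix an exponent
\begin{align*}
r=1\quad(d=1),\qquad 1<r\leq 3/2\quad(d=2),\qquad r=d/2\quad(d\geq3),
\end{align*}
and always assume $q\geq r$. This covers all exponents allowed in \cite{CM}. If $V\in L^q$, then almost surely $V_\omega\in L^q$, and $-\Delta+V_\omega$ is defined by its sectorial form on $H^1$. We put $\langle x\rangle=2+|x|$ and
\begin{align*}
\A_\lambda=\{z\in\C:\ \lambda^2\leq|z|\leq4\lambda^2\}.
\end{align*}
Eigenvalues embedded in $(0,\infty)$ are included throughout.

\begin{theorem}\label{thm1}
There are $M_0,c>0$ with the following property. Let $R,h,\lambda>0$, $q\leq d+1$, $M\geq M_0$, and let $V\in L^q(\R^d)$ vanish outside a ball of radius $R$. Then, with probability at least $1-\exp(-cM^2)$, the operator $-\Delta+V_\omega$ has an eigenvalue in $\A_\lambda$ only if
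\begin{align}\label{eq1}
\frac{\lambda^{2-\frac dq}}{\langle\lambda h\rangle^{\frac d{d+1}}(\log\langle\lambda R\rangle)^{3/2}}\leq M\|V\|_q.
\end{align}
\end{theorem}

An arbitrarily weak power weight can stand in for the support condition.

\begin{theorem}\label{thm2}
Let $\delta>0$, $q\leq d+1$ and $\langle x\rangle^\delta V\in L^q(\R^d)$. Then the conclusion of Theorem \ref{thm1} holds, with $M_0,c$ depending on $\delta$, when \eqref{eq1} is replaced by
\begin{align}\label{eq2}
\frac{\lambda^{2-\frac dq}}{\langle\lambda h\rangle^{\frac d{d+1}}}\leq M\|\langle\lambda x\rangle^\delta V\|_q.
\end{align}
\end{theorem}

Below the endpoint no weight is needed.

\begin{theorem}\label{thm3}
Let $q<d+1$ and $V\in L^q(\R^d)$. If $d\geq2$, the conclusion of Theorem \ref{thm1} holds, with $M_0,c$ depending on $q$, when \eqref{eq1} is replaced by
\begin{align}\label{eq3}
\frac{\lambda^{2-\frac dq}}{\langle\lambda h\rangle^{\frac d{d+1}}}\leq M\|V\|_q.
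\end{align}
If $d=1$, the same is true for each fixed $z\in\A_\lambda$, with an exceptional set that may depend on $z$.
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1--3]{CM}. There one fixes $z=(\lambda+\I\varepsilon)^2$ with $|\varepsilon|\ll\lambda$, which is a point of $\A_\lambda$. The denominator there is $\langle\lambda h\rangle^{d/2}(\log\langle\lambda R\rangle)^{7/2}$ in the first theorem, where $h<R$, and $\langle\lambda h\rangle^{d/2}(\log\langle\lambda h\rangle)^2$ in the other two. Ours are smaller, up to a constant that can be absorbed in $M_0$ and $c$.
\end{remark}

One of the logarithms saved can be spent on making the exceptional set independent of the energy.

\begin{corollary}
Let $q>d/2$, and in the case of Theorem \ref{thm3} let $d\geq2$. If the right sides of \eqref{eq1}--\eqref{eq3} are multiplied by $\log\langle\lambda h\rangle$, then Theorems \ref{thm1}--\ref{thm3} hold with one exceptional set for all $\lambda>0$. Here $M_0,c$ may depend on $q$.
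\end{corollary}

\begin{proof}
Write the inequality in question as $B(\lambda)\leq M$. In Theorem \ref{thm2} we may decrease $\delta$ so that $\delta<2-d/q$. Then, for some $a>0$, we have $B(\lambda')\gtrsim(\lambda'/\lambda)^aB(\lambda)$ whenever $\lambda\leq\lambda'\leq1/h$. Since $B$ varies by a bounded factor on dyadic intervals, it is enough to consider $\lambda_k=2^k/h$, $k\in\Z$.

The set $I=\{k:B(\lambda_k)>M\log\langle2^k\rangle\}$ is bounded below. For $k\in I$ and large $M$, the theorem with $B(\lambda_k)/2$ in place of $M$ bounds the probability of an eigenvalue in $\A_{\lambda_k}$ by $\exp(-cB(\lambda_k)^2/4)$. Moreover, $B(\lambda_k)\gtrsim M(1+k)$ if $k\geq0$, and $B(\lambda_k)\gtrsim M2^{a(k-\min I)}$ if $k<0$. These probabilities therefore sum to at most $\exp(-c'M^2)$.
\end{proof}

Like Schlag--Shubin--Wolff \cite{SSW}, Bourgain \cite{B02,B03} and Cuenin--Merz, we reduce the problem to ``elementary operators'' $GV_\omega G$, where $G$ is a regularized square root of the free resolvent. In \cite{CM} these are estimated by Bourgain's method. One foliates by spheres, discretizes in position and frequency, and runs a chaining argument based on the dual Sudakov inequality. The recent abstract version by Cuenin--Merz--Stefanescu \cite{CMS} also rests on chaining and local constancy. We use instead that $GV_\omega G=\sum_j\omega_jA_j$ with $A_j=G\one_{Q_j}VG$, and that for real $V$
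\begin{align}\label{idea}
\sum_jA_j^2\leq\sup_j\|\one_{Q_j}G\|^2\,(VG)^*(VG).
\end{align}
The Stein--Tomas theorem controls $\|wG\|$ by $\|w\|_{d+1}$, so it handles both factors on the right. The noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite{LP,LPP} turns this into a norm bound. We include its short proof.

Neither that inequality nor its use in place of chaining is new. Inequality \eqref{idea} is a version of the device in Rudelson's lemma \cite{Rud}. Black--Drogin--Hern\'andez \cite{BDH} applied the noncommutative Khintchine inequality to the Dyson series of random Schr\"odinger equations. They point out in \cite{BDH2} that their argument also bounds the elementary operators of the lattice Anderson model.

The second simplification is deterministic. We regularize the resolvent by moving $z$ a distance $\eta$ away from the real axis. For $d\geq2$ the error has a kernel bounded by $\mathcal O(\eta^{1/2})$ on all of $\R^d$. Hence $\eta$ only has to be polynomially small in the \emph{measure} of the support of $V$, however scattered that support is. Theorem \ref{thm3} then follows from the same summation as Theorem \ref{thm2}, without the sparse families and complex interpolation of \cite{CM}.

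\subsection*{Notation}
All constants, including those implicit in $\lesssim$, may depend on $d$ and $r$. We write $\|\cdot\|_s$ for the $L^s(\R^d)$ norm, $\|\cdot\|$ for the operator norm, and $R_0(z)=(-\Delta-z)^{-1}$. We set $p=2r/(r+1)$, so that $1\leq p\leq r$, $1/p-1/p'=1/r$ and $H^1\subset L^{p'}$. Potentials are measured in the norm
\begin{align*}
\|W\|_*=\inf\{\|W'\|_{d+1}+\|W''\|_r:\ W=W'+W''\}.
\end{align*}
Cutting $W$ at height $\|W\|_q$ shows that
\begin{align}\label{star}
\|W\|_*\leq2\|W\|_q,\qquad r\leq q\leq d+1.
\end{align}
The \emph{size} of a measurable set is its measure if $d\geq2$ and its diameter if $d=1$.

\subsection*{Organization}
Section \ref{sec criterion} gives a deterministic condition for the absence of eigenvalues. Section \ref{sec random} contains the trace moment computation. The two are combined in Section \ref{sec elementary} to prove Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are deduced in Section \ref{sec global}, except for the case $d=1$ of Theorem \ref{thm3}, which is treated in the appendix.

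\section{Eigenvalue criterion}\label{sec criterion}

Replacing $V$ by $\lambda^{-2}V(\cdot/\lambda)$ changes $z,h,R$ into $z/\lambda^2,\lambda h,\lambda R$. We therefore take $\lambda=1$ from now on. For $\mu\in[1,4]$ and integers $n\geq1$, define
\begin{align*}
G_n=G_{n,\mu}=(|-\Delta-\mu|+2^{-5n})^{-1/2},\qquad \|f\|_{Y_n}=\|G_nf\|_2+2^{-n}\|f\|_1.
\end{align*}
The latter is a norm on $Y_n=H^{-1}\cap L^1$. For $W\in L^{d+1}+L^r$ let
\begin{align*}
N(W)=\|W\|_*+\sup_{n\geq1}\ \sup_{1\leq\mu\leq4}n^{-3/2}\|G_{n,\mu}WG_{n,\mu}\|.
\end{align*}
Whenever a point $z\in\A_1$ is under discussion, it is understood that $\mu=|z|$.

\subsection{Standard estimates}
Besides Sobolev's inequality, we quote three textbook facts. Let $\sigma$ be the surface measure of the unit sphere. Then
\begin{align}
|\widehat{\sigma}(x)|+|\nabla\widehat{\sigma}(x)|&\lesssim\langle x\rangle^{-\frac{d-1}2},\label{decay}\\
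\|\widehat f\|_{L^2(\sigma)}&\lesssim\|f\|_s,\qquad 1\leq s\leq\tfrac{2(d+1)}{d+3},\label{ST}\\
\|w\,g(-\I\nabla)\|_{\mathfrak S^{d+1}}&\lesssim\|w\|_{d+1}\|g\|_{d+1},\label{KSS}
\end{align}
where $\mathfrak S^{d+1}$ is the Schatten class. For \eqref{decay} and the Stein--Tomas inequality \eqref{ST} see \cite[Chapters VIII, IX]{Stein}; both are trivial if $d=1$. The Kato--Seiler--Simon inequality \eqref{KSS} is \cite[Theorem 4.1]{Simon}.

\begin{lemma}\label{lemma G}
Uniformly in $n$ and $\mu$,
\begin{align}
\|G_n\|_{L^p\to L^2}=\|G_n\|_{L^2\to L^{p'}}&\lesssim\sqrt n,\label{Gp}\\
\|G_nw\|=\|wG_n\|&\lesssim\sqrt n\,\|w\|_{d+1},\label{Gw}\\
\|G_nWu\|_2&\lesssim\sqrt n\,\|W\|_*\|u\|_{H^1}.\label{GWu}
\end{align}
\end{lemma}

\begin{proof}
Let $p\leq s\leq2(d+1)/(d+3)$. Use polar coordinates and \eqref{ST} where $1/2\leq|\xi|^2\leq5$, and the embedding $L^s\subset H^{-1}$ elsewhere. This gives
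\begin{align*}
\|G_nf\|_2^2\lesssim\|f\|_s^2\int_{1/2}^5\frac{\rd t}{|t-\mu|+2^{-5n}}+\|f\|_{H^{-1}}^2\lesssim n\|f\|_s^2.
\end{align*}
The choice $s=p$ yields \eqref{Gp}. The choice $1/s=1/2+1/(d+1)$ and H\"older's inequality yield \eqref{Gw}. For \eqref{GWu}, write $W=W'+W''$, apply \eqref{Gw} to $W'$, and combine \eqref{Gp} with $\|W''u\|_p\leq\|W''\|_r\|u\|_{p'}$.
\end{proof}

\subsection{Shifting the energy}

\begin{lemma}\label{lemma shift}
For $z\in\A_1\setminus\R$ and $n\geq1$ we can write $R_0(z)f=G_nTG_nf+K*f$, where $\|T\|\leq2$ and
\begin{align*}
|K(x)|\lesssim2^{-5n/2}\langle x\rangle^{1-d/2}.
\end{align*}
In particular, $|K(x-y)|\lesssim4^{-n}$ for $x,y$ in any set of size at most $2^n$.
\end{lemma}

\begin{proof}
By complex conjugation we may assume $\im z>0$. Put $\eta=2^{-5n}$, fix $\psi\in C_c^\infty((0,\infty))$ with $0\leq\psi\leq1$ and $\psi=1$ on $[1/2,5]$, and set
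\begin{align*}
\varphi(t)=\frac{1-\psi(t)}{t-z}+\frac{\psi(t)}{t-z-\I\eta},\qquad t\geq0.
\end{align*}
Each denominator has modulus at least $\max(|t-\mu|,\eta)$ wherever its numerator is nonzero. Hence $\varphi(-\Delta)=G_nTG_n$ with $\|T\|\leq2$.

In polar coordinates, the convolution kernel of $R_0(z)-\varphi(-\Delta)$ is $K(x)=\Phi_x(z)-\Phi_x(z+\I\eta)$, where
\begin{align*}
\Phi_x(\zeta)=\int_\R\frac{F_x(t)}{t-\zeta}\,\rd t,\qquad F_x(t)=c_d\,\psi(t)\,t^{d/2-1}\widehat\sigma(\sqrt t\,x).
\end{align*}
By \eqref{decay},
\begin{align*}
|F_x(t)-F_x(t')|\lesssim\langle x\rangle^{-\frac{d-1}2}\min(1,\langle x\rangle|t-t'|)\leq\langle x\rangle^{1-d/2}|t-t'|^{1/2}.
\end{align*}
We finish with the classical Plemelj--Privalov argument. Since $\int_\R(t-\zeta)^{-2}\rd t=0$ for $\im\zeta>0$,
\begin{align*}
|\Phi_x'(\zeta)|=\Big|\int_\R\frac{F_x(t)-F_x(\re\zeta)}{(t-\zeta)^2}\,\rd t\Big|\lesssim\langle x\rangle^{1-d/2}(\im\zeta)^{-1/2}.
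\end{align*}
Integration from $z$ to $z+\I\eta$ gives $|K(x)|\lesssim\eta^{1/2}\langle x\rangle^{1-d/2}$.
\end{proof}

\begin{lemma}\label{lemma step}
Let $n,k\geq1$, let $\Omega$ have size at most $2^k$, and let $W$ vanish outside a subset of $\Omega$ of measure at most $2^n$. Then
\begin{align}\label{apriori}
\|Wu\|_{Y_n}\lesssim\sqrt n\,\|W\|_*\|u\|_{H^1}.
\end{align}
If $z\in\A_1\setminus\R$ and $f\in Y_k$ vanishes outside $\Omega$, then
\begin{align}\label{step}
\|WR_0(z)f\|_{Y_n}\lesssim\max(n,k)^{3/2}N(W)\|f\|_{Y_k}.
\end{align}
\end{lemma}

\begin{proof}
H\"older's inequality gives $\|W\|_1+\|W\|_p\lesssim2^{\min(n,k)}\|W\|_*$. Thus \eqref{apriori} follows from \eqref{GWu} and $\|Wu\|_1\leq\|W\|_p\|u\|_{p'}$.

Let $\|f\|_{Y_k}=1$. By Lemma \ref{lemma shift}, $R_0(z)f=G_kv+w$ on $\Omega$, with $\|v\|_2\leq2$ and $\|w\|_\infty\lesssim4^{-k}\|f\|_1\leq2^{-k}$. By \eqref{Gp},
\begin{align*}
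\|WG_kv\|_{Y_n}&\leq2\|G_nWG_k\|+2^{-n}\|W\|_p\|G_kv\|_{p'}\lesssim\|G_nWG_k\|+\sqrt k\,\|W\|_*,\\
\|Ww\|_{Y_n}&\lesssim2^{-k}(\sqrt n\,\|W\|_p+\|W\|_1)\lesssim\sqrt n\,\|W\|_*.
\end{align*}
The symbol of $G_n$ increases with $n$, so $\|G_nWG_k\|\leq\max(n,k)^{3/2}N(W)$.
\end{proof}

\subsection{Eigenfunctions}
Let $0\neq u\in H^1$ solve $(-\Delta+W)u=zu$ with $z\in\A_1$. For small $\theta>0$, the point $z_\theta=\e^{\I\theta}z$ is nonreal and has the same modulus as $z$. We claim that
\begin{align}\label{limit}
u=-\lim_{\theta\downarrow0}R_0(z_\theta)Wu\quad\text{in }H^1.
\end{align}
Indeed, $-R_0(z_\theta)Wu$ is obtained from $u$ by the multiplier $(|\xi|^2-z)/(|\xi|^2-z_\theta)$. This is uniformly bounded for small $\theta$ (by one if $z>0$) and tends to one almost everywhere. In particular, $Wu\neq0$. This way of including embedded eigenvalues follows \cite[Section 3]{FS}.

\begin{proposition}\label{prop local}
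Suppose that $W$ vanishes outside a set of size at most $2^n$ and that $-\Delta+W$ has an eigenvalue in $\A_1$. Then $n^{3/2}N(W)\gtrsim1$.
\end{proposition}

\begin{proof}
By \eqref{apriori} and \eqref{limit}, $f=Wu$ is a nonzero element of $Y_n$, and $WR_0(z_\theta)f\to-f$ in $Y_n$. Now \eqref{step} with $k=n$ gives $\|f\|_{Y_n}\lesssim n^{3/2}N(W)\|f\|_{Y_n}$.
\end{proof}

\section{Randomization}\label{sec random}

We need the noncommutative Khintchine inequality in the following form. The proof by Gaussian integration by parts is well known; see e.g.\ \cite{vH}.

\begin{lemma}\label{lemma NCK}
Let $A_j$ be finitely many bounded self-adjoint operators on $L^2$, and let $S$ be a compact operator with $\sum_jA_j^2\leq S$. Then for every integer $k\geq2$,
\begin{align*}
\E\Big\|\sum_j\omega_jA_j\Big\|^{2k}\leq(\pi k)^k\tr S^k.
\end{align*}
\end{lemma}

\begin{proof}
If $P$ is an orthogonal projection of finite rank, then $\sum_j(PA_jP)^2\leq PSP$, and $\tr(PSP)^k\leq\tr S^k$ by the min-max principle. Letting $P$ increase to the identity, we see that it suffices to treat matrices.

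Let $X=\sum_j\omega_jA_j$, and suppose first that the $\omega_j$ are standard Gaussians. Integration by parts gives
\begin{align*}
\E\tr X^{2k}=\sum_j\E\,\omega_j\tr(A_jX^{2k-1})=\sum_j\sum_{l=0}^{2k-2}\E\tr(A_jX^lA_jX^{2k-2-l}).
\end{align*}
Work in an eigenbasis of $X$, with eigenvalues $x_a$. For self-adjoint $A$, Young's inequality and the symmetry $|A_{ab}|=|A_{ba}|$ show that
\begin{align*}
\tr(AX^lAX^{2k-2-l})=\sum_{a,b}|A_{ab}|^2x_b^lx_a^{2k-2-l}\leq\sum_{a,b}|A_{ab}|^2x_a^{2k-2}=\tr(A^2X^{2k-2}).
\end{align*}
Therefore, by H\"older's inequality,
\begin{align*}
\E\tr X^{2k}\leq2k\,\E\tr(SX^{2k-2})\leq2k\,(\tr S^k)^{1/k}(\E\tr X^{2k})^{1-1/k},
\end{align*}
so $\E\|X\|^{2k}\leq(2k)^k\tr S^k$. Absorbing the standard deviations into the $A_j$, we obtain the lemma for all centered Gaussians of variance at most $\pi/2$.

In general, multiply each bounded $\omega_j$ by $\sqrt{\pi/2}\,|g_j|$, where the $g_j$ are new independent standard Gaussians. These factors have mean one, so by Jensen's inequality $\E\|X\|^{2k}$ does not decrease. Conditionally on the moduli of the bounded $\omega_j$, all coefficients are now independent centered Gaussians of variance at most $\pi/2$.
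\end{proof}

\section{Bounds on elementary operators}\label{sec elementary}

\subsection{Tail bound}
Put $\beta=\langle h\rangle^{d/(d+1)}$. The next estimate makes no assumption on the support of $V$.

\begin{proposition}\label{prop tail}
There is a constant $C$ such that, for all $V\in L^{d+1}+L^r$ and $t\geq1$,
\begin{align*}
\PP\big(N(V_\omega)>Ct\beta\|V\|_*\big)\leq\e^{-t^2}.
\end{align*}
\end{proposition}

\begin{proof}
Normalize $\|V\|_*=1$ and write $V=V'+V''$ with $\|V'\|_{d+1}+\|V''\|_r\leq2$. Let $k\geq n+d$ be an integer, and write $[X]_k=(\E|X|^{2k})^{1/(2k)}$. We first show that, for $G=G_{n,\mu}$,
\begin{align}\label{moment}
\big[\|GV_\omega G\|\big]_k\lesssim\sqrt k\,n\beta.
\end{align}

Consider $V'$. Treating its real and imaginary parts separately, we may assume that it is real. Then $A_j=G\one_{Q_j}V'G$ is self-adjoint, and
\begin{align*}
A_j^2=(V'G)^*\,\one_{Q_j}G^2\one_{Q_j}\,(V'G)\leq\|\one_{Q_j}G\|^2\,(V'G)^*\one_{Q_j}(V'G).
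\end{align*}
The cubes are disjoint, so \eqref{Gw} with $w=\one_{Q_j}$ gives
\begin{align*}
\sum_jA_j^2\leq Cn\beta^2\,(V'G)^*(V'G).
\end{align*}
The symbol of $G$ is $\mathcal O(2^{5n/2}\langle\xi\rangle^{-1})$, and $\langle\xi\rangle^{-1}\in L^{d+1}$. By \eqref{Gw} with $w=V'$, by \eqref{KSS}, and because $k\geq n+d$,
\begin{align*}
\tr\big((V'G)^*(V'G)\big)^k\leq\|V'G\|^{2k-d-1}\|V'G\|_{\mathfrak S^{d+1}}^{d+1}\leq(Cn)^k2^{5n(d+1)/2}\leq(C'n)^k.
\end{align*}
Since $V'_\omega\in L^{d+1}$ almost surely, $\sum_j\omega_jA_j$ converges in norm to $GV'_\omega G$. Lemma \ref{lemma NCK} and Fatou's lemma now give \eqref{moment} for $V'$.

No cancellation is needed for $V''$, since $\|GV''_\omega G\|\lesssim n\|V''_\omega\|_r$ by \eqref{Gp}. Minkowski's integral inequality and $[\omega_j]_k\leq\sqrt{2k}$ give
\begin{align}\label{mink}
\big[\|V'_\omega\|_{d+1}\big]_k+\big[\|V''_\omega\|_r\big]_k\leq2\sqrt{2k}.
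\end{align}
This proves \eqref{moment}.

Changing $\mu$ by at most $2^{-5n}$ changes the symbol of $G_{n,\mu}$ by a factor of at most $\sqrt2$. Hence $X_n=\sup_\mu\|G_{n,\mu}V_\omega G_{n,\mu}\|$ is at most twice a maximum over $2^{5n+2}$ fixed values of $\mu$. As $2^{(5n+2)/(2k)}\leq8$, it follows that $[X_n]_k\lesssim\sqrt k\,n\beta$.

Finally, use Markov's inequality $\PP(X>\e[X]_k)\leq\e^{-2k}$ with $k=\lceil nt^2\rceil+d$. It shows that $X_n\lesssim t\beta n^{3/2}$ outside a set of probability at most $\e^{-2nt^2-2}$. In the same way, \eqref{mink} with $n=1$ gives $\|V_\omega\|_*\lesssim t$ outside a set of probability at most $\e^{-2t^2-2}$. The sum of all these probabilities is less than $\e^{-t^2}$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm1}}
A ball of radius $R$ has size at most $2^n$ for some $1\leq n\lesssim\log\langle R\rangle$. By Propositions \ref{prop local} and \ref{prop tail} and by \eqref{star}, outside a set of probability at most $\e^{-t^2}$ an eigenvalue in $\A_1$ forces
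\begin{align*}
1\leq Ct\beta(\log\langle R\rangle)^{3/2}\|V\|_q.
\end{align*}
Take $t=M/C$. \qed

\section{Local to global arguments}\label{sec global}

\subsection{Summation over scales}
Let $\emptyset=\Omega_0\subset\Omega_1\subset\Omega_2\subset\cdots$ be sets such that $\Omega_m$ has size at most $2^m$. For a potential $W$ that vanishes outside their union, write $W_m=W\one_{\Omega_m\setminus\Omega_{m-1}}$.

\begin{proposition}\label{prop global}
If $W\in L^{d+1}+L^r$ vanishes outside $\bigcup_m\Omega_m$ and $-\Delta+W$ has an eigenvalue in $\A_1$, then
\begin{align*}
\sum_{m\geq1}m^{9/2}N(W_m)\gtrsim1.
\end{align*}
\end{proposition}

\begin{proof}
We may assume that the sum is finite. Let $u$ be an eigenfunction, and put
\begin{align*}
b_m=\sup_{n\geq m}n^{-3/2}\|W_mu\|_{Y_n},\qquad b=\sum_{m\geq1}m^3b_m.
\end{align*}
Then $b<\infty$ by \eqref{apriori}, and $b>0$ because $Wu\neq0$. By \eqref{GWu} we have $Wu=\sum_lW_lu$ in $H^{-1}$. Hence \eqref{limit} and \eqref{apriori} give, for $n\geq m$,
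\begin{align*}
W_mu=-\lim_{\theta\downarrow0}\sum_{l\geq1}W_mR_0(z_\theta)W_lu\quad\text{in }Y_n.
\end{align*}
Apply \eqref{step} to the $l$-th term, with $k=\max(m,l)$ and $\Omega=\Omega_k$. Since $\max(n,k)\leq nl$ and $\|W_lu\|_{Y_k}\leq(ml)^{3/2}b_l$, we get
\begin{align*}
\|W_mu\|_{Y_n}\lesssim N(W_m)\sum_{l\geq1}(nl)^{3/2}(ml)^{3/2}b_l=(nm)^{3/2}N(W_m)\,b.
\end{align*}
Thus $b_m\lesssim m^{3/2}N(W_m)\,b$. Multiply by $m^3$, sum over $m$, and divide by $b$.
\end{proof}

Now let the $\Omega_m$ be deterministic, and let $V$ vanish outside their union. Apply Proposition \ref{prop tail} to each $V_m$, with $t\sqrt{2m}$ in place of $t\geq1$. Outside a set of probability at most $\sum_m\e^{-2mt^2}\leq\e^{-t^2}$, an eigenvalue of $-\Delta+V_\omega$ in $\A_1$ then forces
\begin{align}\label{master}
1\lesssim t\beta\sum_{m\geq1}m^5\|V_m\|_*.
\end{align}
It remains to bound the sum and to take $t$ proportional to $M$. As in \cite{CM}, we use shells for Theorem \ref{thm2} and level sets for Theorem \ref{thm3}.

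\subsection{Proof of Theorem \ref{thm2}}
Let $\Omega_m$ be the cube of volume $2^m$ centered at the origin. By \eqref{star}, $\|V_m\|_*\lesssim_\delta2^{-\delta m/d}\|\langle x\rangle^\delta V\|_q$. The sum in \eqref{master} is therefore at most $C_\delta\|\langle x\rangle^\delta V\|_q$. \qed

\subsection{Proof of Theorem \ref{thm3} for $d\geq2$}
Let $\Omega_m=\{|V|>2^{-m/q}\|V\|_q\}$ for $m\geq1$. This set has measure at most $2^m$. By \eqref{star} we have $\|V_1\|_*\leq2\|V\|_q$, while for $m\geq2$
\begin{align*}
\|V_m\|_*\leq\|V_m\|_{d+1}\leq2^{-\frac{m-1}q}\,2^{\frac m{d+1}}\|V\|_q.
\end{align*}
Since $q<d+1$, the sum in \eqref{master} is at most $C_q\|V\|_q$. \qed

\appendix
\section{Theorem \ref{thm3} in one dimension}

On the line the resolvent kernel does not decay, and level sets may have large diameter. Here we use a martingale estimate for transfer matrices, in the tradition of Kiselev--Last--Simon \cite{KLS}. It also covers $q=2$.

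Index the cells by $j\in\Z$, and put $a_j=\int_{jh}^{(j+1)h}|V|$. For $1\leq q\leq2$, H\"older's inequality gives
\begin{align*}
\varrho:=\Big(\sum_ja_j^2\Big)^{1/2}\leq h^{1-1/q}\|V\|_q\leq\langle h\rangle^{1/2}\|V\|_q.
\end{align*}
If \eqref{eq3} fails for $\lambda=1$, then $\varrho<1/M$. So the following lemma finishes the proof.

\begin{lemma}
There is $c>0$ such that, for $0<\varrho\leq c$, a given $z\in\A_1$ is an eigenvalue of $-\Delta+V_\omega$ with probability at most $2\exp(-c/\varrho^2)$.
\end{lemma}

\begin{proof}
Write $z=\kappa^2$ with $\im\kappa\geq0$. For a solution of $u''=(V_\omega-z)u$, the vector $\Psi=\e^{\I\kappa x}(u-u'/(\I\kappa),\,u+u'/(\I\kappa))^{\top}$ satisfies
\begin{align*}
\Psi'=\begin{pmatrix}0&0\\0&2\I\kappa\end{pmatrix}\Psi+\frac{V_\omega}{2\I\kappa}\begin{pmatrix}-1&-1\\1&1\end{pmatrix}\Psi.
\end{align*}
The free forward evolution is contractive, and the perturbation has norm at most $|V_\omega|$. By the Dyson expansion, the transfer matrix across the $j$-th cell is $T_j=D+\omega_jB_j+C_j$. Here $D=\operatorname{diag}(1,\e^{2\I\kappa h})$, the matrix $B_j$ is deterministic with $\|B_j\|\leq a_j$, and $\|C_j\|\leq\omega_j^2a_j^2$ whenever $|\omega_j|a_j\leq1$.

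If $u$ is an eigenfunction, then $u\in H^1$ and $u''\in L^q+L^2$. Hence $u,u'\to0$, and so $\Psi\to0$, as $x\to+\infty$. Reflection in $x$ exchanges the components of $\Psi(0)\neq0$. At the cost of a factor two in the probability, we may thus assume $|\Psi_1(0)|\geq|\Psi_2(0)|$. With the row vector $v=(1,0)$, we have $(vT_{n-1}\cdots T_0-v)\Psi(0)\to-\Psi_1(0)$, so that
\begin{align}\label{event}
|vT_{n-1}\cdots T_0-v|\geq1/2
\end{align}
for all large $n$. By Fatou's lemma it suffices to bound the probability of \eqref{event} uniformly in $n$.

Set $w_n=0$, $w_j=vT_{n-1}\cdots T_j-v$ and $s_j=\min(|w_j|^2,1/4)$. Because $vD=v$,
\begin{align*}
w_j=w_{j+1}D+(v+w_{j+1})(\omega_jB_j+C_j).
\end{align*}
Let $\tau_j=2\re\langle w_{j+1}D,(v+w_{j+1})B_j\rangle$ if $|w_{j+1}|<1/2$, and $\tau_j=0$ otherwise. Then $\tau_j$ depends only on $\omega_{j+1},\dots,\omega_{n-1}$, we have $|\tau_j|\leq2a_j$, and
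\begin{align*}
s_j\leq s_{j+1}+\omega_j\tau_j+11\,\omega_j^2a_j^2.
\end{align*}
This is trivial if $|w_{j+1}|\geq1/2$ or $|\omega_j|a_j>1$. In the remaining case it follows by expanding $|w_j|^2$.

Our random variables satisfy $\E\exp(x\omega_j+y\omega_j^2)\leq\exp(x^2+2y)$ for $x\in\R$ and $0\leq y\leq1/4$. This is a Gaussian integral in one case, and follows from $\cosh x\leq\e^{x^2}$ in the other. Integrating out $\omega_0,\omega_1,\dots,\omega_{n-1}$ in turn, we obtain $\E\,\e^{ts_0}\leq\exp(26t^2\varrho^2)$ for $1\leq t\leq1/(44\varrho^2)$. For $t=1/(208\varrho^2)$, Markov's inequality bounds the probability of \eqref{event} by $\exp(-t/4+26t^2\varrho^2)=\e^{-t/8}$.
\end{proof}

\end{document}
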